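\documentclass[11pt,leqno,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Capp}{Cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\begin{document}

\title[Vertices, sources and the location of modules]{Vertices, sources and the location of modules in the stable Auslander--Reiten quiver of an arbitrary block}
\author{Claude}
\date{Autonomous unpublished manuscript}

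\begin{abstract}
Hiss and Lassueur located the trivial source modules in the stable Auslander--Reiten quiver of a block with cyclic defect groups. We locate the modules with an endo-permutation source in every block of every finite group. For arbitrary sources, we determine how the vertices vary along a tube, which is the case excluded from the theorem of Okuyama and Uno. There are exactly three patterns, and one of them reproduces the behaviour of a cyclic block.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $\bB$ be a block of $kG$ with defect group $D$. We ask what the vertex $Q$ and the source $S$ of a non-projective indecomposable $\bB$-module $X$ say about its location in the stable Auslander--Reiten quiver $\Gamma_s(\bB)$.

Hiss and Lassueur \cite[Theorem 5.1]{HL} gave the answer when $D$ is cyclic and $S=k$. They attach to $\bB$ Linckelmann's endo-permutation $kD$-module $W$, and show that the distance from $X$ to the positive boundary of $\Gamma_s(\bB)$ is
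$$d^+(X)=|D:Q|\cdot\dim\Capp(\Res^D_QW)-1 .$$
Here $\Capp$ selects the indecomposable summand with vertex $Q$. Later work determined the characters of these modules \cite{KL} and studied $W$ for quasisimple groups (\cite{HL2} and its sequels), always for cyclic $D$.

Our first main result drops the hypothesis on $D$ and allows all endo-permutation sources. We say that $X$ \emph{lies on the boundary} if the middle term of its almost split sequence has exactly one non-projective indecomposable summand. The Klein four group counts as dihedral.

\begin{thmA}
Let $X$ be a non-projective indecomposable $\bB$-module with vertex $Q\le D$ and an endo-permutation source $S$.
\begin{enumerate}[\rm(a)]
\item If $D$ is cyclic, then $d^+(X)=|D:Q|\cdot\dim\Capp(\Res^D_QW\otimes S)-1$.
\item If $D$ is dihedral or semidihedral and $Q$ is dihedral, then the component of $X$ has no boundary.
\item In all other cases $X$ lies on the boundary.
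\end{enumerate}
Part {\rm(a)}, and Part {\rm(c)} for cyclic $Q$, hold for arbitrary sources.
\end{thmA}

Our second main result makes no assumption on the source. Outside cyclic blocks, the periodic modules lie in infinite tubes. We number the rows ($\Omega^2$-orbits) of such a tube by $1,2,\dots$, starting from the boundary, and put $d(X)=j-1$ for $X$ in row $j$.

\begin{thmB}
Let $\Theta$ be an infinite tube of $\Gamma_s(kG)$. Vertices $Q_j$ of the modules in row $j$ can be chosen such that exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item $Q_1=Q_2=Q_3=\cdots$.
\item $Q_1\lneq Q_2=Q_3=\cdots$. Here $Q_1\trianglelefteq Q_2$, and $Q_2/Q_1$ is a vertex of the head of the multiplicity module of a module in row $1$.
\item The group $P=Q_1$ has a non-cyclic normal subgroup $R$, with $C_P(R)\le R$ and $P/R$ cyclic of order $p^c>1$, such that
$$R\le Q_j\le P\quad\text{and}\quad |P:Q_j|=\gcd(j,p^c)\qquad\text{for all }j.$$
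If $X\in\Theta$ has vertex $R$ and source $S$, then $\Omega^2S\cong S$ and
$$d(X)=|P:R|\cdot(d(S)+1)-1 .$$
\end{enumerate}
In Cases {\rm(i)} and {\rm(ii)}, every $X\in\Theta$ with vertex $Q_2$ and source $S$ satisfies $|d(X)-d(S)|\le1$. All three cases occur.
\end{thmB}

Case (iii) is the pattern of a cyclic block, continued along an infinite tube. It is impossible for abelian defect groups, and we obtain the following contrast with \cite{HL}.

\begin{corC}
If $D$ is abelian and not cyclic, then every non-projective indecomposable $\bB$-module whose vertices are smaller than $D$ lies on the boundary.
\end{corC}

Several parts of this picture go back to earlier work. Webb \cite{We} treated the trivial module, and Auslander and Carlson \cite{AC} the modules of dimension prime to $p$. Modules with cyclic vertex were located by Erdmann \cite{E86}. Trivial source modules, and sources of dimension prime to $p$, were studied by Uno \cite{U90} and Kawata \cite{K93}. We claim no novelty for cyclic vertices or for trivial sources taken on their own, and Theorem A(a) is a direct extension of the argument of \cite{HL}.

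The variation of vertices within a component was investigated by Erdmann \cite{E90} for $p$-groups. Okuyama and Uno \cite{OU2,OU3} settled it for all finite groups and all components \emph{other than tubes}. Theorem B supplies the missing case; their result is the source of Corollary C for non-periodic modules. Our methods build on Kawata's correspondence \cite{K89} and on the Clifford theory of almost split sequences of Green \cite{Gr} and Uno \cite{U87}.

One question stays open. Our example for Case (iii) lives in the dihedral group of order $16$, and we do not know whether this case occurs in a wild block.

Sections 2 and 3 collect preliminaries and quoted results. Section 4 analyses almost split sequences relative to a normal subgroup. Theorem B and Corollary C are proved in Section 5, and Theorem A in Section 6. Appendix A contains the example.

\section{Preliminaries}

\subsection{General notation}
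Modules are finite dimensional, and $M\mid M'$ means that $M$ is isomorphic to a direct summand of $M'$. We put $\tau=\Omega^2$ and write
$$\cA(X):\quad 0\to\tau X\to E(X)\to X\to0$$
for the almost split sequence ending in $X$. The number of non-projective indecomposable summands of $E(X)$ is $\alpha(X)$. These summands and their $\tau$-translates are the \emph{neighbours} of $X$. If $X$ is not $H$-projective, then $\Res_H\cA(X)$ splits \cite[\S4.12]{Be}.

We write $\rad^n(U,M)$ for the powers of the radical of the module category. There is no irreducible map between indecomposable modules of equal dimension. The \emph{defect} at $U$ of an exact sequence $0\to Y'\to M\to Y\to0$ is
$$\dim\operatorname{coker}\big(\Hom(U,M)\to\Hom(U,Y)\big)=\dim\Hom(U,Y\oplus Y')-\dim\Hom(U,M).$$

\subsection{Neighbours and vertices}

\begin{lem}\label{lem:small}
Let $Y\mid E(X)$ be non-projective indecomposable, with vertex $R$ and source $S$. If $X$ is not $R$-projective, then $S$ and $\tau^{-1}S$ are summands of $\Res_RX$.
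\end{lem}

\begin{proof}
The irreducible map $Y\to X$ factors through $\Ind_R^G\Res_RX\to X$, which does not split. Hence $Y\mid\Ind_R^G\Res_RX$, and so $S\mid\Res_RX$. Argue dually with $X\to\tau^{-1}Y$.
\end{proof}

\begin{lem}\label{lem:ind}
Let $H\le G$, and let $M$ be a non-projective indecomposable $kH$-module occurring exactly once in $\Res_H\Ind_H^GM$. Let $\psi(M)$ be the indecomposable summand of $\Ind_H^GM$ whose restriction contains $M$. Then $\Ind_H^G\cA(M)$ is the sum of $\cA(\psi(M))$ and a split sequence.
\end{lem}

\begin{proof}
The defect of $\Ind_H^G\cA(M)$ at an indecomposable $U$ is the multiplicity of $M$ in $\Res_HU$. Suppose that it is non-zero. Splitting maps $M\to\Res_HU\to M$ have adjoints $\Ind M\to U\to\Ind M$, whose composite is invertible on the copy of $M$. So the composite has an invertible component on $\psi(M)$, and $U\cong\psi(M)$. Thus the cokernel functor of $\Ind_H^G\cA(M)$ is the simple functor at $\psi(M)$. This functor determines the sequence up to split summands.
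\end{proof}

Let $Q\ne1$ be a $p$-subgroup. Call a module \emph{$Q$-visible} if its restriction to $Q$ has a summand with vertex $Q$. For $X$ with vertex $Q$, let $\Theta_Q(X)$ consist of the modules reached from $X$ by repeatedly applying $\tau^{\pm1}$ and passing to $Q$-visible neighbours. Let $fX$ be the Green correspondent of $X$ in $N_G(Q)$. The next lemma is a form of Kawata's correspondence \cite{K89}; see also \cite{OU2}.

\begin{lem}\label{lem:kawata}
\begin{enumerate}[\rm(a)]
\item A neighbour of a $Q$-visible module is $Q$-visible or has a vertex properly contained in $Q$.
\item There is an isomorphism of quivers $\psi:\Theta_Q(fX)\to\Theta_Q(X)$ commuting with $\tau$, such that $\psi(fX)=X$ and such that $M$ and $\psi(M)$ have a vertex and a source in common.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the neighbour $Y$ is not $Q$-projective, then $\Res_Q\cA(Y)$ splits, so $Y$ is $Q$-visible. A $Q$-projective $Y$ which is not $Q$-visible has a smaller vertex.

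(b) Put $H=N_G(Q)$. Call a $kH$-module \emph{good} if it is not $Q'$-visible for any $G$-conjugate $Q'\ne Q$ of $Q$ lying in $H$. The module $fX$ is good. If $M$ is indecomposable, good and $Q$-visible, then it is not $Q'$-projective. So $\cA(M)$ splits on each $Q'$, and $E(M)$ is good. Hence all modules in $\Theta_Q(fX)$, and their neighbours, are good.

For good $M$, Mackey's formula gives $\Res_H\Ind_H^GM=M\oplus M'$ with $M'$ not $Q$-visible. So for $M\in\Theta_Q(fX)$, the module $\psi(M)$ is the only $Q$-visible summand of $\Ind_H^GM$, and $M$ is the only one of $\Res_H\psi(M)$. Thus $\psi$ is injective, commutes with $\tau$, and preserves vertices and sources. By Lemma \ref{lem:ind} it matches the $Q$-visible summands of $E(M)$ and $E(\psi(M))$, with multiplicities.
\end{proof}

\section{The stable Auslander--Reiten quiver: quoted results}

\subsection{Components}\label{ssec:shapes}
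In a block with non-cyclic defect groups, a component containing a periodic module is an infinite tube $\IZ A_\infty/\tau^r$ \cite[\S4.16]{Be}. For a cyclic $p$-group $R$ we regard $\Gamma_s(kR)$ as a tube with $|R|-1$ rows, numbered by dimension. All modules are periodic or projective if $D$ is cyclic or generalised quaternion.

For a non-periodic component the following holds \cite{ELNM,E95}. If $D$ is dihedral, then $\alpha=2$ throughout the component. If $D$ is semidihedral, the component is $\IZ A_\infty^\infty$ or $\IZ D_\infty$. In all other cases it is $\IZ A_\infty$.

\begin{thm}[Okuyama--Uno \cite{OU2,OU3}]\label{thm:OU}
Let $\Theta$ be a component of $\Gamma_s(kG)$ which is not a tube. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item all modules in $\Theta$ have a common vertex;
\item $\Theta\cong\IZ A_\infty$ and the vertices of its rows satisfy $Q_1\lneq Q_2=Q_3=\cdots$;
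\item $\Theta\cong\IZ A_\infty^\infty$ and some module in $\Theta$ has a dihedral vertex of order at least $8$.
\end{enumerate}
\end{thm}

\subsection{Endo-permutation modules}\label{ssec:ep}
Let $S$ be an indecomposable endo-permutation $kQ$-module with vertex $Q$. Then $p\nmid\dim S$, and $S^*\otimes S$ is the sum of $k$ and modules with smaller vertices. For $R\le Q$, the summands of $\Res_RS$ with vertex $R$ are all isomorphic \cite[\S28]{Th}.

Up to projective summands, $E(S)\cong S\otimes E(k)$ \cite{AC}. If $Q$ is neither cyclic nor dihedral, then $\alpha(k)=1$ \cite{We}. If $Q$ is dihedral, then the non-projective summands of $E(k)$ are endotrivial \cite{AC}.

If $Q$ is semidihedral, then its Dade group is generated by relative syzygies \cite{Bo}. Since automorphisms of $Q$ fix all its conjugacy classes of subgroups, they also fix $S$.

\subsection{Cyclic blocks}
Let $D$ be cyclic and let $X$ be a non-projective indecomposable $\bB$-module. By \cite[\S\S4.2--4.4]{HL}, there is an indecomposable module $M$ in a nilpotent block $\mathbf c$ with defect group $D$, which has the same vertex and source as $X$ and has length $d^+(X)+1$. If $i$ is a source idempotent of $\mathbf c$, then $iM\cong W\otimes U$, where $U$ is the indecomposable $kD$-module whose dimension is the length of $M$. Every non-projective indecomposable $U$ arises in this way.

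\begin{prop}\label{prop:cyc}
Let $X$ have vertex $Q$ and an arbitrary source $S$. Then $\Res_QW\otimes S$ has, up to isomorphism, a unique summand with vertex $Q$, and
$$d^+(X)+1=|D:Q|\cdot\dim\Capp(\Res_QW\otimes S).$$
In particular, $|D:Q|$ is the $p$-part of $d^+(X)+1$.
\end{prop}

\begin{proof}
Write $U=\Ind_{Q_0}^DU_0$ with $p\nmid\dim U_0$, and put $W_0=\Res_{Q_0}W$. The module $M$ is a summand of the module induced from $iM$, so it is $Q_0$-projective. Its restriction to $Q_0$ contains $W_0\otimes U_0$, whose dimension is prime to $p$. Hence $Q_0=Q$, and every summand of $W_0\otimes U_0$ with vertex $Q$ is isomorphic to $S$. As $U_0$ is arbitrary, this also proves the uniqueness claim. Finally $U_0\mid W_0^*\otimes W_0\otimes U_0$ and $W_0^*\cong W_0$, so that $U_0\cong\Capp(W_0\otimes S)$.
\end{proof}

\section{Modules which are projective relative to a normal subgroup}\label{sec:normal}

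In this section $R\ne1$ is a normal $p$-subgroup of $G$, except in Corollary \ref{cor:simple}.

\subsection{Multiplicity modules}
Let $U$ be an indecomposable $kR$-module with inertia group $I_U$. For a $kG$-module $M$ put
$$m_U(M)=\Hom_R(U,M)/\rad(U,M).$$
Its dimension is the multiplicity of $U$ in $\Res_RM$. It is a module over a twisted group algebra $\Lambda_U$ of $I_U/R$. This algebra is symmetric, and is a sum of blocks of a central $p'$-extension of $I_U/R$. Clifford theory and Mackey's formula give the following.
\begin{enumerate}[(M1)]
\item The functor $m_U$ matches the indecomposable summands of $\Ind_R^GU$ with the projective indecomposable $\Lambda_U$-modules. For $Y\in\add\Ind_R^GU$, the restriction of $Y$ to $R$ is a sum of conjugates of $U$, and $\Hom_G(Y,M)\to\Hom_{\Lambda_U}(m_U(Y),m_U(M))$ is onto.
\item If $M$ is $H$-projective, with $R\le H$, then each indecomposable summand of $m_U(M)$ has a vertex contained in a $G$-conjugate of $H/R$.
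\end{enumerate}
We write $\approx$ for isomorphism after tensoring with a one-dimensional projective representation. This preserves lengths, projectivity, vertices and the dimension of the projective cover. The \emph{multiplicity module} of an indecomposable module $X$ with vertex $Q$ and source $S$ is $m_S(fX)$, formed in $N_G(Q)$.

\subsection{Socle extensions}
Fix a non-projective indecomposable $kR$-module $S$, and put $I=I_S$. Let $m'_S(M)\subseteq\Ext^1_R(S,M)$ be the $\Lambda_S$-module of classes killed by all radical maps into $S$. These classes are the push-outs of $\cA(S)$, so $m'_S(M)\approx m_{\tau S}(M)$.

Suppose that one of the $kG$-modules $Y,Y'$ is $R$-projective. Then $\Hom_R(Y,Y')$ is projective over $G/R$, and hence $\Ext^1_G(Y,Y')=\Ext^1_R(Y,Y')^G$. Each $\Lambda_S$-map $w:m_S(Y)\to m'_S(Y')$ therefore defines a unique class in $\Ext^1_G(Y,Y')$ with the following property. Its pull-back along an $R$-map $\varphi:U\to Y$, with $U$ indecomposable, is $w(\varphi)$ if $U=S$, and is zero if $U$ is not conjugate to $S$. We call
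$$0\to Y'\to M\to Y\to0$$
the \emph{socle extension} defined by $w$. The construction is natural in $Y$ and $Y'$.

Let $N$ be the image of $w$. On restriction to $R$, the extension is the sum of a split sequence and of $\dim N$ copies of $\cA(S')$ for each conjugate $S'$ of $S$. The image of $m_S(M)\to m_S(Y)$ is $\ker w$, and the kernel of $m_{\tau S}(Y')\to m_{\tau S}(M)$ corresponds to $N$.

\begin{lem}\label{lem:socle}
Let $Y\mid\Ind_R^GS$ and $Y'\mid\Ind_R^G\tau S$ be indecomposable, and let $w\ne0$.
\begin{enumerate}[\rm(a)]
\item If $N$ is $P/R$-projective, where $R\le P\le I$, then $M$ is $P$-projective.
\item If $N$ is simple, then the extension is $\cA(Y)$. In particular, $\cA(Y)$ is always a socle extension, with $N$ the head of $m_S(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Tensoring with $k[G/P]$ gives the socle extension defined by $w\otimes1$, whose image $N\otimes k[G/P]$ has $N$ as a summand. The source and target of $w$ and of $w\otimes1$ are projective and injective. So the splitting maps for $N$ extend to morphisms of arrows $w\to w\otimes1\to w$. By (M1) and naturality, these lift to morphisms of extensions. The resulting endomorphisms of $Y$ and $Y'$ induce the identity on $N$, so they are invertible. Hence $M\mid M\otimes k[G/P]$.

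(b) If $\varphi:Z\to Y$ is not a split epimorphism, then $m_S(\varphi)$ is not onto, by (M1). So $w\circ m_S(\varphi)=0$, and the pull-back along $\varphi$ splits. For the last claim choose $Y'$ such that $m'_S(Y')$ is the injective hull of the head of $m_S(Y)$.
\end{proof}

\subsection{The middle term}
We now assume:
\begin{itemize}
\item[(H)] $R$ is cyclic, or $S$ lies in a component of tree class $A_\infty$, or $S$ is a $G$-invariant module on the boundary of a component $\IZ D_\infty$.
\end{itemize}
Let $T$ be an indecomposable summand of $E(S)$, possibly projective. By (H), it occurs once in $E(S)$ and $I_T=I$. Moreover, among the conjugates of $S$, of $\tau S$ and of the summands of $E(S)$, only $S$ is the target of an irreducible map from $T$.

Consider the $\Lambda_T$-modules $K_T(M)=\Hom_R(T,M)/\rad^2(T,M)$. Let $M$ be the middle term of a socle extension with $Y\in\add\Ind_R^GS$ and $Y'\in\add\Ind_R^G\tau S$, or a summand of it. Up to $\approx$ there is an exact sequence
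$$0\to m_S(M)\to K_T(M)\to m_T(M)\to0,$$
and $K_T(Y)\approx m_S(Y)$. For the full middle term, $K_T(M)\to K_T(Y)$ is onto and maps $m_S(M)$ onto $\ker w$. Comparing dimensions yields
\begin{equation}\label{eq:layer}
m_T(M)\approx N .
\end{equation}

\begin{lem}\label{lem:local}
Assume {\rm(H)}. Let $X\mid\Ind_R^GS$ be indecomposable, let $V=m_S(X)$ have head $L$, and fix a decomposition of $E=E(X)$ into indecomposable summands.
\begin{enumerate}[\rm(a)]
\item Exactly one summand $E_T$ has $m_T(E_T)\ne0$, and $m_T(E_T)\approx L$.
\item Suppose that $V$ is not simple and that $E$ has a summand $E'\ne E_T$. Then $\tau S\cong S$ and
$$\rad V\cong m_S(E')\cong m_S(\tau X)/\soc .$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:layer} and Lemma \ref{lem:socle}(b).

(b) Under $K_T(E)\to K_T(X)\approx V$, the summands other than $E_T$ are mapped into the radical. So $K_T(E_T)\to K_T(X)$ is onto, hence split. As $V$ is not simple, $m_S(E_T)\ne0$. Dually $m_{\tau S}(E_T)\ne0$. This holds for every $T$, so every summand of $E$ contains $S$ or $\tau S$ on restriction to $R$.

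Suppose that $\tau S$ is not conjugate to $S$. Then $m_S(E)=\rad V$ and $m_{\tau S}(E)=m_{\tau S}(\tau X)/\soc$ are indecomposable. Hence $E=E_T$, a contradiction.

Suppose that $\tau S$ is conjugate but not isomorphic to $S$. Then $S$ lies in a tube of rank greater than $1$, and for this step we take $T$ non-projective. Let $X_0$ and $X_1$ be the summands of $\Res_IX$ which restrict to multiples of $S$ and $\tau^{-1}S$, respectively. Both induce to $X$. By the previous paragraph, applied to $I$, the modules $E(X_0)$ and $E(X_1)$ are indecomposable. By Lemma \ref{lem:ind} they are summands of $\Res_IE$. They contain $T$ and $\tau^{-1}T$, respectively, so they are non-isomorphic and are both summands of $\Res_IE_T$. Each contains $\dim\rad V$ copies of $S$, and this accounts for all copies of $S$ in $E$. So again $E$ is indecomposable, a contradiction.

Thus $\tau S\cong S$. Apply $K_T$ to the restriction of $\cA(X)$ to $R$. Up to $\approx$, this gives an exact sequence
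$$0\to m_S(\tau X)/\soc\to K_T(E)\to V\to0 .$$
It splits and its end terms are indecomposable. Since $V\mid K_T(E_T)$ and $K_T(E')\approx m_S(E')\ne0$, the Krull--Schmidt theorem gives $m_S(E')\cong m_S(\tau X)/\soc$. The same argument for the dual of $\cA(X)$ gives $m_S(E')\cong\rad V$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $X$ be any non-projective indecomposable $kG$-module, with vertex $Q$ and multiplicity module $V$.
\begin{enumerate}[\rm(a)]
\item $V$ is simple if and only if $E(X)$ is $Q$-projective.
\item If $X$ is periodic and has a neighbour with vertex $Q$, then $V$ is simple.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:kawata} we may assume that $Q=R$ is normal. If $V$ is simple, apply Lemma \ref{lem:socle} with $P=R$. Otherwise neither $L$ nor $\rad V$ is projective. If $X$ is periodic, then (H) holds, and by Lemma \ref{lem:local} no summand of $E(X)$ is $R$-projective. If $X$ is not periodic, then $\tau S$ is not conjugate to $S$, so $m_S(E(X))=\rad V$ and $E(X)$ is not $R$-projective.
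\end{proof}

\section{The location of the periodic modules}

In \S\S\ref{ssec:count}--\ref{ssec:B}, the $p$-subgroup $R$ is normal in $G$, and $\Theta$ is an infinite tube containing an $R$-projective module. We choose $X_j$ in row $j$, with irreducible maps $X_{j+1}\to X_j$.

\subsection{Restricting a tube}\label{ssec:count}
Let $\gamma_i(M)$ be the number of summands of $\Res_RM$ lying in row $i$ of some tube of $kR$. Put $\gamma(j)=\sum_i\gamma_i(X_j)e_i$ and $\gamma(0)=0$. The $e_i$ are basis vectors, with $e_i=0$ if there is no row $i$.

If $X_j$ is not $R$-projective, then $\gamma(j+1)+\gamma(j-1)=2\gamma(j)$. Otherwise $X_j\mid\Ind_R^GS$ for some $S$, say in row $m$. With $V$ and $L$ as in Lemma \ref{lem:local}, put $v=|G:I|\dim V$ and $a=|G:I|\dim L$. Then
\begin{equation}\label{eq:diff}
\gamma(j)=ve_m,\qquad \gamma(j+1)+\gamma(j-1)=2(v-a)e_m+a(e_{m-1}+e_{m+1}).
\end{equation}
Here $v=a$ or $v\ge2a$. The coefficient sum $|\gamma(j)|$ is concave and non-negative, and hence non-decreasing.

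\begin{lem}\label{lem:count}
Let $h$ be the first $R$-projective row, and let $m,v,a$ belong to it. One of the following holds.
\begin{enumerate}[\rm(A)]
\item $h=1$, $v>a$, and $\gamma_m(X_j)\ge v$ for all $j$.
\item $R$ is not cyclic, $v=ha$, the $R$-projective rows are the multiples of $h$, and
$$\gamma(nh+t)=(v-ta)e_n+ta\,e_{n+1}\qquad(n\ge0,\ 0\le t\le h).$$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $h=1$ and $v>a$. Then $\gamma(2)-\gamma(1)=(v-2a)e_m+a(e_{m-1}+e_{m+1})$ has non-negative coefficients. If $|R|>2$, then inductively each later $\gamma(j)$ involves two basis vectors. So no later row is $R$-projective, and (A) holds. If $|R|=2$, then $\gamma_m(X_j)=|\gamma(j)|\geq v$.

In the remaining cases we claim that $v=ha$. This is clear if $h=1$. If $h>1$, then $\gamma(j)=(jv/h)e_m$ for $j\le h$, so $v>a$ by \eqref{eq:diff}. By Lemma \ref{lem:local}(b), one of $X_{h\pm1}$ has $\gamma_m=v-a$, and by \eqref{eq:diff} so has the other. This proves the claim.

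Until the next $R$-projective row we now have
$$\gamma(h+t)=(v-ta)e_m+ta(e_{m-1}+e_{m+1}).$$
If $e_{m-1}$ and $e_{m+1}$ were both zero, $|\gamma|$ would decrease. If both were non-zero, no row $h+t$ with $0<t\le h$ would be $R$-projective, and $\gamma(2h+1)$ would have a negative coefficient. So $m=1$, after replacing $\Theta$ by $\Omega\Theta$ if necessary when $R$ is cyclic.

Suppose that the formula in (B) holds up to row $nh$, where $n\ge2$. Then row $nh$ is $R$-projective, since otherwise $e_{n-1}$ would have a negative coefficient in $\gamma(nh+1)$. By Lemma \ref{lem:local}(a), all summands of $\Res_RE(X_{nh})$ in row $n-1$ come from one neighbour. As $\gamma_{n-1}(X_{nh-1})=a$, the number called $a$ in \eqref{eq:diff} is the same for rows $nh$ and $h$. Hence $\gamma(nh+1)=(v-a)e_n+ae_{n+1}$. Since $|\gamma|$ does not decrease, $e_{n+1}\ne0$. The formula follows up to row $(n+1)h$. By induction it holds for all $n$, and in particular $R$ is not cyclic.
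\end{proof}

\subsection{Case (A)}

\begin{prop}\label{prop:A}
Assume {\rm(A)}, and that every vertex occurring in $\Theta$ contains $R$. Let $P/R$ be a vertex of the head $L$ of $m_S(X_1)$. Then $P>R$, and $P$ is a vertex of $X_j$ for all $j\ge2$.
\end{prop}

\begin{proof}
The module $L$ is not projective, so $P>R$. Choose a summand $T$ of $E(S)$, non-projective unless $|R|=2$. By Lemma \ref{lem:local}(a), $L_T=m_T(X_2)\approx L$.

\emph{Step 1: there is a map $Z\to X_2$ such that $\gamma_m(Z)=v-a$ and $m_T(Z)\to L_T$ is a split epimorphism.}
By (M1) there are an indecomposable $Y'\mid\Ind_R^GT$ and a map $\varphi:Y'\to X_2$ for which $m_T(\varphi)$ is a projective cover of $L_T$.

If $T$ is not projective, choose $Y\in\add\Ind_R^G\tau^{-1}T$ and a socle extension $0\to Y'\to Z\to Y\to0$ for $\tau^{-1}T$ whose image corresponds to $\rad m_T(Y')$. Its push-out along $\varphi$ is zero, so $\varphi$ extends to $Z$. The image of $m_T(Y')$ in $m_T(Z)$ is a copy of $L_T$, and it maps isomorphically to $m_T(X_2)$. As $E(\tau^{-1}T)$ has one summand in row $m$, we get $\gamma_m(Z)=v-a$.

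If $R=\langle u\rangle$ has order $2$, then $m_T(M)\cong(u-1)M$, and $Z=Y'/(u-1)\rad Y'$ has the required properties.

\emph{Step 2: a vertex of $X_j$ contains $P$, for $j\ge2$.}
No summand of $Z$ lies in $\Theta$, because $\gamma_m(Z)<v$. So every map from $Z$ to a module in $\Theta$ lifts to the middle term of its almost split sequence. By induction on $j$ and the mesh relations, every map $Z\to X_j$ factors through $X_{j+1}\to X_j$ modulo projectives. Hence $Z\to X_2$ factors through the sum of $X_j$ and a projective module. Therefore $L_T\mid m_T(X_j)$, and (M2) applies.

By Lemma \ref{lem:socle}, the module $X_2$ is $P$-projective, so it has vertex $P$.

\emph{Step 3: the multiplicity module of $X_2$ is simple.}
Otherwise this module has a non-zero nilpotent endomorphism. Lift it to the Green correspondent by (M1), induce to $G$, and take the component on $X_2$. We obtain a non-invertible endomorphism $\theta$ of $X_2$ with an invertible component $C\to X_2\xrightarrow{\theta}X_2\to C$ over $P$, where $C$ is a source of $X_2$. Since $X_2\mid\Ind_P^GC$, the restriction of $C$ to $R$ contains a conjugate $T'$ of $T$. So $m_{T'}(\theta)\ne0$. This is impossible, as $\theta$ is nilpotent and $m_{T'}(X_2)$ is simple.

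Finally, suppose that $X_j$ has vertex $P$ and a simple multiplicity module. By Corollary \ref{cor:simple}(a) and Step 2, the module $X_{j+1}$ has vertex $P$. By Corollary \ref{cor:simple}(b), its multiplicity module is simple. The result follows by induction.
\end{proof}

\subsection{Case (B)}\label{ssec:B}

\begin{prop}\label{prop:B}
Assume {\rm(B)} with $h>1$, and that every vertex occurring in $\Theta$ contains $R$. Then $\Theta$ satisfies Case {\rm(iii)} of Theorem {\rm B}, with $p^c=h$.
\end{prop}

\begin{proof}
Let $n\ge1$ and $X=X_{nh}$. Its source $S$ lies in row $n$, and $V=m_S(X)$ is not simple. By Lemma \ref{lem:local}(b) we have $\tau S\cong S$, and the modules $V_i=m_S(\tau^iX)$ satisfy $\rad V_i\cong V_{i+1}/\soc$. By \eqref{eq:diff}, all $V_i$ have the same dimension, and so have their heads. Hence the $V_i$ are uniserial of length $v/a=h$, and they are the projective indecomposable modules of a block of $\Lambda_S$.

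This block is a Nakayama algebra whose stable quiver has $h-1$ rows. So it has a cyclic defect group $P_n/R$ of order $h=p^c$. By Proposition \ref{prop:cyc}, its uniserial modules of length $t<h$ have vertex $P_{n,t}/R$, where $|P_n:P_{n,t}|=\gcd(t,p^c)$.

\emph{The vertices.}
Let $0<t<h$. Pasting the $t^2$ meshes of the rectangle between $\tau^tX$ and $X$ gives an exact sequence $0\to\tau^tX\to M\to X\to0$. Here $M$ is the sum of a module in row $nh+t$, a module in row $nh-t$ and a projective module. Exactly $t$ of these meshes end in row $nh$, and the others split on $R$.

Defects are additive. So the restricted sequence has defect $t\dim L$ at $S$, and defect $0$ at all indecomposable modules not conjugate to $S$. Radical maps into or out of $S$ factor through $E(S)$, which contains no conjugate of $S$. Thus the sequence is a socle extension whose image $N$ is uniserial of length $t$.

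By Lemma \ref{lem:socle}(a), rows $nh\pm t$ are $P_{n,t}$-projective. Let $T\mid E(S)$ lie in row $n+1$. By \eqref{eq:layer} and Lemma \ref{lem:count}, the summand of $M$ in row $nh+t$ has $m_T\approx N$. By (M2), this row has vertex $P_{n,t}$.

In particular, row $(n+1)h-1$ has vertex $P_n$ and is $P_{n+1}$-projective. So all $P_n$ are conjugate to $P=P_1$.

Now let $n=1$ and $0<j<h$. The meshes ending in rows less than $h$ split on $R$. So $m_S(X_j)$ embeds in some $V_i$, and it has length $j$. Since row $j$ is $P_{1,h-j}$-projective and $P_{1,h-j}=P_{1,j}$, this is its vertex by (M2).

\emph{The centraliser.}
Suppose that $C_P(R)\not\le R$, and choose $g\in C_P(R)\setminus R$ with $g^p\in R$. Keep $n=1$, and let $S=S_1,S_2,\dots$ be the modules in the rank one tube of $S$. By \cite{IT}, the graded category associated with the radical filtration on this tube is its mesh category. This is the category of the modules $k[s]/(s^i)$, with the canonical injections and surjections in degree $1$.

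For $z\in Z(R)$, the element $z-1$ acts on $S_i$ as $\lambda_is$ modulo $\rad^3$. It commutes with the surjections, so $\lambda_i=\lambda_2$ for all $i\ge2$. Since $(z-1)^{|R|}=0$, while $s^{|R|}\ne0$ on $S_i$ for large $i$, we get $\lambda_2=0$.

Put $\Phi(M)=\Hom_R(S_2,M)/\rad^3(S_2,M)$. Then $g$ acts on $\Phi(M)$, and $g^p\in Z(R)$ acts trivially. The mesh category also shows that $\Phi$ is exact on $\cA(S)$, hence on $\cA(X)$. Now $\Phi(X)$ and $\Phi(\tau X)$ are the restrictions of $V_0$ and $V_1$ to $\langle gR\rangle$, so they are free. Thus $\Phi(E(X))$ is free.

By Lemma \ref{lem:local}(b), the summand of $\Phi(E(X))$ coming from row $h-1$ is the restriction of $\rad V$. Hence $L$ is free over $\langle gR\rangle$. But $L$ has the cyclic vertex $P/R$, so its source has dimension prime to $p$. This is a contradiction.
\end{proof}

\subsection{Arbitrary tubes}

\begin{proof}[Proof of Theorem B]
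Let $X\in\Theta$ have a vertex $R$ of minimal order. We use induction on $|R|$. By Lemma \ref{lem:kawata}, $\Theta=\Theta_R(X)\cong\Theta_R(fX)$, compatibly with vertices and sources. As $\Theta$ is infinite, $\Theta_R(fX)$ consists of the rows $j>\varepsilon$ of an infinite tube $\Theta'$ of $N_G(R)$, for some $\varepsilon\ge0$.

If $\varepsilon=0$, apply Lemma \ref{lem:count} to $\Theta'$. Case (A) gives (ii), by Proposition \ref{prop:A}. Case (B) gives (i) if $h=1$, and gives (iii) if $h>1$, by Proposition \ref{prop:B}.

If $\varepsilon>0$, then row $\varepsilon$ of $\Theta'$ has a vertex smaller than $R$, so the theorem holds for $\Theta'$ by induction. Only finitely many rows of $\Theta'$ have such a vertex. So $\Theta'$ is of type (ii), $\varepsilon=1$, and $\Theta$ is of type (i).

Next let $\Theta$ be of type (i) or (ii), and let $X\in\Theta$ have vertex $Q=Q_2$ and source $S$. Then $\Theta_Q(X)$ consists of all rows of $\Theta$ except possibly the first, and all its modules have vertex $Q$. So the tube of $fX$ is also of type (i) or (ii), and $|d(X)-d(fX)|\le1$. All rows of that tube are $Q$-projective. By Lemma \ref{lem:local}(a) it is not in Case (A) for the normal subgroup $Q$, so it is in Case (B) with $h=1$. Hence $d(fX)=d(S)$.

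The tubes of the Klein four group provide Cases (i) and (ii): three of them contain a module induced from a subgroup of order $2$, and the others do not. For Case (iii) see Appendix A.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $X$ have vertex $Q$, and suppose that $X$ is not on the boundary. Theorem B(iii) and Theorem \ref{thm:OU}(c) require non-abelian vertices. Hence $E(X)$ is $Q$-projective, and the multiplicity module of $X$ is simple by Corollary \ref{cor:simple}. By Kn\"orr's theorem in its form for simple multiplicity modules \cite[\S41]{Th}, $Q$ is a self-centralising subgroup of some defect group. As that group is abelian, it equals $Q$.
\end{proof}

\section{The location of the modules with an endo-permutation source}

\begin{lem}\label{lem:nodrop}
Let $X$ have a non-cyclic vertex $Q$ and an endo-permutation source $S$. Then no neighbour of $X$ has a smaller vertex. In particular $\alpha(X)=\alpha(fX)$.
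\end{lem}

\begin{proof}
Suppose that a non-projective indecomposable $Y\mid E(X)$ has vertex $R<Q$ and source $U$. By Lemma \ref{lem:small}, $X$ is $R$-visible. By Lemma \ref{lem:kawata} we may therefore assume that $R\trianglelefteq G$.

Suppose first that $Q$ is not generalised quaternion, so that it has $p$-rank at least $2$. The module $\Res_RX$ is a sum of conjugates of summands of $\Res_RS$. So its summands with vertex $R$ are all conjugate. By Lemma \ref{lem:small}, $\tau^{-1}U$ is conjugate to $U$. Hence $U$, $Y$, $X$ and $S$ are periodic. So is the trivial module $k\mid S^*\otimes S$, which contradicts the rank of $Q$.

Now let $Q$ be generalised quaternion, and choose $0\ne\zeta\in H^1(Q,\mathbb F_2)$ vanishing on $R$. Then $\zeta$ acts as zero on the cohomology $\Ext^*_Q(M,M)$ of every $R$-projective $kQ$-module $M$. So $\zeta^2$ acts as zero for every extension of two such modules. Now $S$ is a summand of $\Res_QE(\tau^{-1}Y)$, which is such an extension, and $\dim S$ is odd. Thus $\zeta^2=0$. But $\zeta^2$ is the Bockstein of $\zeta$, which is non-zero because $Q$ has no cyclic quotient of order $4$.

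The last claim follows from Lemma \ref{lem:kawata}, as the first applies to both $X$ and $fX$.
\end{proof}

\begin{lem}\label{lem:source}
Let $Q$ be neither cyclic nor dihedral, and let $S$ be an indecomposable endo-permutation $kQ$-module with vertex $Q$. Then $\alpha(S)=1$ and $\tau S\not\cong S$.
\end{lem}

\begin{proof}
Let $T_0$ be the non-projective summand of $E(k)$. Up to projectives, $E(S)\cong S\otimes T_0$. Each non-projective summand $U$ of it has vertex $Q$, by Lemma \ref{lem:nodrop}. As $U\mid S\otimes S^*\otimes U$, the module $S^*\otimes U$ has a summand with vertex $Q$. But $S^*\otimes S\otimes T_0$ has at most one such summand. Hence $\alpha(S)=1$.

If $\tau S\cong S$, then tensoring with $S^*$ gives $\tau k\cong k$, so that $Q$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) is Proposition \ref{prop:cyc}. So assume that $D$ is not cyclic.

\emph{1. $Q$ is cyclic, and $S$ is arbitrary.} Then $X$ lies in an infinite tube. Only finitely many indecomposable $kG$-modules have a cyclic vertex. By Theorem B, the tube is of type (ii) and $X$ lies in its first row.

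\emph{2. $Q$ is neither cyclic nor dihedral.} By Lemma \ref{lem:nodrop} we may assume that $Q\trianglelefteq G$. Hypothesis (H) holds by Lemma \ref{lem:source}, \S\ref{ssec:shapes} and \S\ref{ssec:ep}. If $V=m_S(X)$ is not simple, then $E(X)$ is indecomposable by Lemma \ref{lem:local}(b), since $\tau S\not\cong S$.

If $V$ is simple, then $E(X)$ is $Q$-projective and restricts to a sum of conjugates of $E(S)$. Let $T$ be the non-projective summand of $E(S)$. Every summand of $E(X)$ other than $E_T$ is then both $Q$-projective and free over $Q$, hence projective. In both cases $\alpha(X)=1$.

\emph{3. $Q$ is dihedral.} Then $X$ is not periodic. If $D$ is dihedral, apply \S\ref{ssec:shapes}. Otherwise, by \S\ref{ssec:shapes}, we must exclude two possibilities for the component $\Theta$ of $X$: that $\Theta\cong\IZ D_\infty$, and that $\Theta\cong\IZ A_\infty$ with $X$ off the boundary.

In either case, Theorem \ref{thm:OU} shows that all modules in $\Theta$ have vertex $Q$, except possibly those in the first row of $\IZ A_\infty$. By Lemmas \ref{lem:kawata} and \ref{lem:socle}, a neighbour of $X$ with vertex $Q$ has a source which is a $\tau$-translate of $S$ or of a summand of $E(S)$. By \S\ref{ssec:ep}, this source is again an endo-permutation module. Iterating, and using Lemma \ref{lem:nodrop}, we see that all modules in $\Theta$ have vertex $Q$ and an endo-permutation source. By Lemmas \ref{lem:kawata} and \ref{lem:nodrop} we may assume that $Q\trianglelefteq G$.

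For $Y\in\Theta$ let $n(Y)$ be the number of indecomposable summands of $\Res_QY$. If $I$ is the inertia group of a source of $Y$ and $V$ is its multiplicity module, then $n(Y)=|G:I|\dim V$. By Corollary \ref{cor:simple}, $V$ is simple and projective, so $\dim V$ has the same $2$-part as $|I:Q|$. Hence the $2$-part of $n(Y)$ is $|G:Q|_2$ for every $Y\in\Theta$.

Now take $Y$ on the boundary. Its source has $\alpha=2$, by \S\ref{ssec:shapes} applied to $kQ$. So the neighbour $Y'$ of $Y$ has $n(Y')=2n(Y)$, a contradiction.
\end{proof}

\appendix
\section{A tube of the third type}

Let $p=2$, and let $G$ be the dihedral group of order $16$, generated by involutions $s$ and $t$. Put $R=\langle s,tst\rangle$, $x=s-1$ and $y=txt$.

For a vector space $U$ with an automorphism $B$, let $F(U)=U_0\oplus\dots\oplus U_5$ be a sum of six copies of $U$. Let $t$ identify $U_i$ with $U_{i+3}$, with indices modulo $6$. Let the non-zero components of $x$ and $y$ be
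$$U_0\xrightarrow{\,x=B\,}U_1\xleftarrow{\ y\ }U_2\xrightarrow{\ x\ }U_3\xrightarrow{\,y=B\,}U_4\xleftarrow{\ x\ }U_5\xrightarrow{\ y\ }U_0 ,$$
where the four maps other than $B$ are identities. Then $x^2=y^2=0$, and all products of three factors $x,y$ vanish. So $F$ is an exact functor to $kG$-modules. The restriction of $F(U)$ to $R$ is the band module for the displayed word, with parameter $B^2$.

Put $J_j=k[B]/(B-1)^j$ and $S=\Res_RF(J_1)$. The module $S$ is indecomposable and periodic. On $J_2$ we have $B^2=1$. Changing coordinates by $B$ on $U_1,U_2,U_3$ shows that
$$F(J_2)\cong F(J_1)\otimes k[G/R]\cong\Ind_R^GS .$$
This module is indecomposable by Green's theorem.

Over $k[B^2]$, the almost split sequence $0\to J_2\to J_1\oplus J_3\to J_2\to0$ is the sum of a split sequence and the almost split sequence ending in the simple module. The functor attached to a band preserves almost split sequences \cite{BR}. Hence
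$$0\to F(J_2)\to F(J_1)\oplus F(J_3)\to F(J_2)\to0$$
restricts to the sum of $\cA(S)$ and a split sequence. It is therefore a socle extension with one-dimensional image, and is almost split by Lemma \ref{lem:socle}(b).

So $F(J_2)$ is $R$-projective and does not lie on the boundary. Its neighbour $F(J_1)$ is not $R$-projective, since $m_S(F(J_1))$ is one-dimensional. This rules out Cases (i) and (ii) of Theorem B, so the tube of $F(J_2)$ is of type (iii).

\end{document}
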